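\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The degree sequence of a random recursive tree in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z_k$ be the number of vertices with $k$ children in a random recursive tree of size $n$, and let $P_k$ be independent Poisson variables with means $n2^{-k-1}$. Addario-Berry and Eslava showed that the $Z_k$ with $k\ge\log_2n-O(1)$ are asymptotically distributed as the $P_k$. We prove that the total variation distance between $(Z_k)_{k\ge d}$ and $(P_k)_{k\ge d}$ tends to zero if and only if $d=d(n)\to\infty$, and we find an asymptotic equivalent for this distance in every range of $d$. For $d=\log_2n+O(1)$ it has order $n^{-\delta}/\sqrt{\ln n}$, where $\delta=1-(1+\ln\ln2)/\ln2$.

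We also approximate the law of the entire degree sequence, in total variation, by an explicit Gaussian tilt of the Poisson law. Finally, we obtain the asymptotics of the probability that all degrees are at most $d$, for every $d\to\infty$, and determine exactly when the Gumbel formula for it is valid.
\end{abstract}

\maketitle

\section{Statement of results}

A random recursive tree $T_n$ has vertex set $[n]$ and root $1$, and the vertices $v\ge2$ independently choose their parents uniformly from $[v-1]$. It is uniform among the $(n-1)!$ increasing trees on $[n]$. By the degree of a vertex we mean its number of children. Let $Z_k=Z_k^{(n)}$ count the vertices of degree $k$, let $Z_{\ge d}=\sum_{k\ge d}Z_k$, and let $\Delta_n$ be the largest degree. Throughout, $\log=\log_2$ and $L=\ln n$. Limits are taken as $n\to\infty$, and $d$ may depend on $n$.

The joint law of the $Z_k$ has been studied at the two ends of the range of degrees. For fixed $k$, Janson \cite{Jan}, extending work of Mahmoud and Smythe \cite{MS}, proved joint asymptotic normality with a non-diagonal covariance matrix. At the other end, Devroye and Lu \cite{DL} proved that $\Delta_n/\log n\to1$, and Goh and Schmutz \cite{GS} found the subsequential limit laws of $\Delta_n-\lfloor\log n\rfloor$. Addario-Berry and Eslava \cite{ABE} showed that the counts $Z_k$, $k\ge\log n-O(1)$, are asymptotically independent and Poisson. They also proved that a single $Z_k$ is asymptotically normal if $\log n-k\to\infty$ and $k\sim\log n$. These results have since been extended to depths and labels \cite{Es22,Lod}, to weighted trees \cite{ELO}, and to recursive graphs with freezing \cite{EL}.

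The closest quantitative result we know is due to Eslava \cite{Es21}. It bounds the total variation distance between the single variable $Z_{\ge d}$ and a Poisson variable of the same mean, for $c'L<d<cL$ with $1<c'<c<2$. The bound is polynomially small on part of that range. Eslava also points out that asymptotic normality of $Z_{\ge d}$, normalised by its exact mean and variance, can be derived from work of Holmgren and Janson \cite{HJ}.

Our concern is the joint law of all the counts. Let $(P_k)_{k\ge0}$ be independent Poisson variables with means $\lambda_k=n2^{-k-1}$, and put
\[
D_{n,d}=\mathrm{d}_{\mathrm{TV}}\big((Z_k)_{k\ge d},(P_k)_{k\ge d}\big).
\]
In its simplest form, our result is as follows.

\begin{thm}\label{iff}
$D_{n,d}\to0$ if and only if $d\to\infty$.
\end{thm}

The main theorem of \cite{ABE} follows by taking $d=\lfloor\log n\rfloor+i$ with $i$ fixed. For bounded $d$ the Poisson law needs a correction, which we now describe. Define
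\begin{equation}\label{defA}
A_{jk}=\frac43\binom{j+k}{j}\Big(\frac{\sqrt2}3\Big)^{j+k}-2^{-(j+k)/2-1},\qquad A_d=(A_{jk})_{j,k\ge d}.
\end{equation}
For $d\ge2$, the matrix $A_d$ is a positive semidefinite trace class operator on $\ell^2$ of norm less than one (Lemma~\ref{matrix}). We may therefore set
\[
\Phi_d(x)=\det(\Id-A_d)^{-1/2}\exp\Big(-\tfrac12\,x\cdot A_d(\Id-A_d)^{-1}x\Big).
\]
Let $\gamma=\frac32-\sqrt2=0.08578\ldots$.

\begin{thm}\label{main}
Fix $d\ge2$. Summing over all finitely supported sequences $z=(z_k)_{k\ge d}$ of non-negative integers,
\[
\sum_z\bigg|\p\big((Z_k)_{k\ge d}=z\big)-\Phi_d\bigg(\Big(\frac{z_k-\lambda_k}{\sqrt{\lambda_k}}\Big)_{k\ge d}\bigg)\prod_{k\ge d}\frac{e^{-\lambda_k}\lambda_k^{z_k}}{z_k!}\bigg|\asymp n^{-\gamma}L^{-1/4}.
\]
Moreover, $D_{n,d}\to\frac12\E|\Phi_d(\mathbf N)-1|\in(0,1)$, where $\mathbf N$ is a sequence of independent standard normal variables.
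\end{thm}

Since $\sum Z_k=n$ and $\sum kZ_k=n-1$, the counts $Z_0,Z_1$ are determined by the others. The case $d=2$ is thus a local limit theorem for the entire degree sequence, covering the Gaussian regime of \cite{Jan}, the Poisson regime of \cite{ABE}, and all degrees in between.

Next we give the rate in Theorem~\ref{iff}. It is governed by
\[
\eta_k=\lambda_k-\E Z_k,\qquad \bar\eta_d=\sum_{k\ge d}\eta_k,\qquad \beta_{n,d}=\Big(\sum_{k\ge d}\frac{\eta_k^2}{\lambda_k}\Big)^{1/2},\qquad \alpha_d=\operatorname{tr}A_d,
\]
which are evaluated in Section~\ref{gf}. In particular, $\alpha_d\sim12(8/9)^d/\sqrt{\pi d}$. Let $\widetilde D_{n,d}$ be defined like $D_{n,d}$, but with Poisson variables of the exact means $\E Z_k$. Let $\delta=1-(1+\ln\ln2)/\ln2=0.08607\ldots$.

\begin{thm}\label{rates}
Suppose that $d\to\infty$, and let $N,N'$ be independent standard normal variables.
\begin{enumerate}
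\item[(a)] If $\log n-d\to\infty$, then
\[
D_{n,d}\sim\tfrac12\E\big|\beta_{n,d}N+\tfrac12\alpha_d(N'^2-1)\big|,\qquad \widetilde D_{n,d}\sim\frac{\alpha_d}{\sqrt{2\pi e}}.
\]
\item[(b)] If $d=\log n+O(1)$, then $\widetilde D_{n,d}\asymp n^{-\log(9/8)}L^{-1/2}$ and
\[
D_{n,d}\sim\frac{\eta_d}2\,\E\bigg|\sum_{j\ge0}(\ln2)^j\Big(\frac{P_{d+j}}{\lambda_{d+j}}-1\Big)\bigg|\asymp n^{-\delta}L^{-1/2}.
\]
\item[(c)] If $d-\log n\to\infty$, then $D_{n,d}\sim\bar\eta_d$.
\end{enumerate}
\end{thm}

Part (a) contains a transition at $c_*=\gamma/\ln(9/8)=0.728\ldots$. By Lemma~\ref{matrix} and Corollary~\ref{beta}, if $d\to\infty$ and $d/L\to c$, then
\[
D_{n,d}\sim\begin{cases}
\dfrac{6\sqrt2}{\pi\sqrt{ed}}\Big(\dfrac89\Big)^d&\text{if }0\le c<c_*,\\[2ex]
\dfrac{n^{-\gamma}}{\sqrt{2\pi}\,\Gamma(\sqrt2)\,(4\sqrt2\,\pi L)^{1/4}}&\text{if }c_*<c<\sqrt2.
\end{cases}
\]

We close with two further results. The first concerns the maximum degree. The Gumbel formula $\p(\Delta_n\le d)\sim\exp(-n2^{-d-1})$ was proved in \cite{GS,ABE} for $d\ge\log n-O(1)$, and in \cite{Es21} down to $d=\log n-\log\ln n+O(1)$. For fixed $d$, the asymptotics of $\p(\Delta_n\le d)$ are given by Bergeron, Flajolet and Salvy \cite{BFS}. The next theorem covers the remaining range. Put
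\[
\phi_d(y)=\sum_{k=0}^d\frac{y^k}{k!},\qquad \rho_d=\int_0^\infty\frac{dy}{\phi_d(y)}.
\]

\begin{thm}\label{max}
If $d\to\infty$, at any rate, then
\[
\p(\Delta_n\le d)\sim\rho_d^{-n}\max\{1,\,n^{1/(d-1)}/e\},\qquad \ln\rho_d=2^{-d-1}+\frac{4+o(1)}{3\sqrt{\pi d}}\Big(\frac49\Big)^d.
\]
In particular, $\p(\Delta_n\le d)\sim\exp(-n2^{-d-1})$ if and only if $n(4/9)^d/\sqrt d\to0$.
\end{thm}

The threshold lies at $d\sim0.854\ldots\times\log n$. The second result is immediate from Theorem~\ref{iff} and the normal approximation of the Poisson law.

\begin{cor}
Fix $r$, and let $k_1<\dots<k_r$ depend on $n$, with $k_1\to\infty$ and $\log n-k_r\to\infty$. Then the variables $(Z_{k_i}-\lambda_{k_i})/\sqrt{\lambda_{k_i}}$ converge jointly to independent standard normal variables.
\end{cor}

Our proofs use generating functions in place of the coalescent of \cite{ABE}, and they build on several earlier ideas. The differential equation for increasing trees is from \cite{BFS}, and its analysis for bounded degrees is the approach of \cite{GS}. The use of Parseval's identity for Charlier polynomials in Poisson approximation was developed by Zacharovas and Hwang \cite{ZH}; see also Roos \cite{Roos} for multivariate bounds with independent summands. Low-degree estimates are combined with Fourier decay, in a different setting, in \cite{HKK}. The main new ingredient is a bound on the generating function of the whole degree sequence, valid on a complex polydisc of polynomial radius.

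\section{Outline}\label{outline}

For a complex sequence $w=(w_k)_{k\ge0}$ define
\[
G_n(w)=\E\prod_k(1+w_k)^{Z_k},\qquad g_k=\sqrt{\lambda_k}\,w_k,\qquad \xi_k=\frac{P_k-\lambda_k}{\sqrt{\lambda_k}}.
\]
The variables $g$ and $w$ are always related in this way. The product $x\cdot y=\sum x_ky_k$ is bilinear, and $|g|$ and $|g|_\infty$ are the $\ell^2$ and supremum norms. The letter $C$ denotes absolute constants, unless a dependence is indicated, and $n$ is assumed large.

Let $2\le d\le2L$, $K=\lceil20L\rceil$ and $I=\{d,\dots,K\}$, and write $A_I=(A_{jk})_{j,k\in I}$. For a square integrable function $F$ of $(P_k)_{k\in I}$ and $g\in\C^I$, put
\[
\widehat F(g)=\E[F\,\cE_g],\qquad \cE_g=\prod_{k\in I}(1+w_k)^{P_k}e^{-\lambda_kw_k}.
\]
A direct computation gives $\E[\cE_g\cE_{g'}]=e^{g\cdot g'}$. The Taylor coefficients of $\cE_g$ are the Charlier polynomials, which form an orthogonal basis, and the transform sends their normalised versions to the monomials $\prod g_k^{r_k}/\sqrt{r_k!}$. Let $\|\cdot\|_p$ denote the $L^p$ norm when the $g_k$ are independent complex Gaussians with density $\pi^{-1}e^{-|g_k|^2}$. The monomials above are an orthonormal basis of the space of entire functions with finite $\|\cdot\|_2$ norm \cite{Bar}. Hence $F\mapsto\widehat F$ is a bijection onto that space, and
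\begin{equation}\label{parseval}
\E|F|\le(\E|F|^2)^{1/2}=\|\widehat F\|_2.
\end{equation}
We note that $\xi_k$ has transform $g_k$, and that $\xi_j\xi_k-\mathbf 1_{j=k}P_k/\lambda_k$ has transform $g_jg_k$. Conditioning on $(P_k)_{k\ge d'}$ corresponds to setting $g_k=0$ for $k<d'$.

Let $f$ be the density of the law of $(Z_k)_{k\in I}$ with respect to that of $(P_k)_{k\in I}$, so that $\widehat f(g)=e^{-\lambda\cdot w}G_n(w)$. Define
\[
\Psi(g)=\exp\big(-\tfrac12g\cdot A_Ig\big),\qquad \ell(g)=-\sum_{k\in I}\frac{\eta_k}{\sqrt{\lambda_k}}\,g_k.
\]
Theorems~\ref{iff}--\ref{rates} rest on the following estimate. Note that $2\gamma>0.171$.

\begin{prop}\label{density}
There is a square integrable $f_*$ with $\widehat{f_*}=\Psi\,(1+\ell)$, and uniformly for $2\le d\le2L$,
\[
\E|f-f_*|=O(L^4n^{-2\gamma}).
\]
\end{prop}

We will not bound $\|\widehat f\|_2$ itself. Instead we show that $\widehat f/\Psi$ is bounded when $|g|_\infty$ is at most a small multiple of $n^\gamma$, which controls its Taylor coefficients. We then show that the characteristic function of the degree counts is negligible outside that region. Fourier inversion then lets us replace $\widehat f/\Psi$ by a Taylor polynomial, to which \eqref{parseval} applies.

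Section~\ref{gf} contains an exact formula for $G_n$ and the properties of $A$ and $\eta_k$. The two estimates on $G_n$ are proved in Section~\ref{core}, Proposition~\ref{density} in Section~\ref{proofdensity}, and the theorems in Section~\ref{proofs}.

\section{Random recursive trees and generating functions}\label{gf}

Write $p_k(y)=e^{-y}y^k/k!$ and $q_k=2^{-k-1}$.

\begin{lem}\label{lagrange}
Let $w$ be bounded, with $w_0\ne-1$. Put $\phi(y)=\sum_k(1+w_k)y^k/k!$ and $S(y)=\int_0^yds/\phi(s)$. Then $G_n(w)=\operatorname{Res}_{y=0}S(y)^{-n}$.
\end{lem}

\begin{proof}
Give each vertex of degree $k$ the weight $1+w_k$. The exponential generating function of weighted increasing trees is $U(t)=\sum_{n\ge1}G_n(w)t^n/n$. Removing the root gives $U'=\phi(U)$, as in \cite{BFS}, so $S(U(t))=t$. Lagrange inversion gives $n[t^n]U(t)=[y^{-1}]S(y)^{-n}$.
\end{proof}

Since $\int_0^\infty e^{-y}p_jp_k\,dy=\binom{j+k}j3^{-j-k-1}$, definition \eqref{defA} can be written as
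\begin{equation}\label{gram}
A_{jk}=2J_{jk}-\sqrt{q_jq_k},\qquad J_{jk}=\frac1{\sqrt{q_jq_k}}\int_0^\infty e^{-y}p_j(y)p_k(y)\,dy.
\end{equation}
The diagonalisation of $J$ below is that of the Poisson--Gamma chain in \cite{DKS}.

\begin{lem}\label{matrix}
The operator $A=A_0$ is positive semidefinite with trace $3$, and $|A_{jk}|\le2(8/9)^{(j+k)/2}$. The operator norm $\theta$ of $A_2$ is less than $1$. As $d\to\infty$, we have $\alpha_d\sim12(8/9)^d/\sqrt{\pi d}$, and
\[
(A_{d+i,d+j}/\alpha_d)_{i,j\ge0}\to(v_iv_j)_{i,j\ge0}\quad\text{in }\ell^2,\qquad\text{where }v_i=\tfrac13(8/9)^{i/2},\quad \sum_iv_i^2=1.
\]
\end{lem}

\begin{proof}
The bound on the entries follows from $\binom{j+k}j\le2^{j+k}$. We have
\[
\sum_jp_j(y)\,j(j-1)\cdots(j-r+1)=y^r.
\]
Hence $J$ maps the vector $(\sqrt{q_k}\,k(k-1)\cdots(k-r+1))_k$ to $(2^{-r}\sqrt{q_k}\,(k+1)\cdots(k+r))_k$. Polynomials are dense in $\ell^2(q)$, since $q$ has exponential tails, and $J$ is symmetric. So the orthogonal polynomials of $q$, multiplied by $\sqrt{q_k}$, form an eigenbasis of $J$ with eigenvalues $2^{-r}$, $r\ge0$.

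By \eqref{gram}, the eigenvalues of $A$ are $1,1,\frac12,\frac14,\dots$, and the eigenspace for $1$ consists of the vectors $(\sqrt{q_k}(x+x'k))_k$. No non-zero vector of this form vanishes at both $k=0$ and $k=1$. As $A_2$ is compact, $\theta<1$.

For fixed $i,j$, Stirling's formula gives
\[
A_{d+i,d+j}\sim\frac4{3\sqrt{\pi d}}\Big(\frac89\Big)^{d+(i+j)/2}.
\]
The bound $\binom mj\le2^m/\sqrt m$ allows us to sum by dominated convergence.
\end{proof}

Next we compute the means. The contour argument is the standard one for Stirling numbers of the first kind; see \cite{Hw}. Put $\kappa(t)=(t-1)/((2-t)\Gamma(t))$.

\begin{lem}\label{means}
Uniformly for $c=k/L$ in a compact subset of $(0,2)$, and for $j\ge-k$,
\[
\eta_k=(\kappa(c)+o(1))p_k(L),\qquad \bar\eta_k\sim\frac{c\,p_k(L)}{(2-c)\Gamma(c)},\qquad \eta_{k+j}=O(c^{-j}p_k(L)),
\]
and $p_k(L)\asymp n^{-(1-c+c\ln c)}L^{-1/2}$. Moreover, $|\eta_k|\le\lambda_k$ for all $k$, and $\eta_k\ge0$ for all $k\ge\log n$. The sequence $2^k\bar\eta_k/n$ is non-decreasing, with values in $[0,1]$.
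\end{lem}

\begin{proof}
Let $m_n(t)=\sum_kt^k\,\E Z_k^{(n)}$. Attaching one more vertex gives
\[
m_{n+1}(t)=(1+(t-1)/n)\,m_n(t)+1.
\]
By induction, $m_n(t)=(n-(t-1)H(t))/(2-t)$, where $H(t)=\prod_{j=1}^{n-1}(1+(t-1)/j)$. Thus, for $|t|<2$,
\begin{equation}\label{etagf}
\sum_k\eta_kt^k=\frac{t-1}{2-t}H(t),\qquad \sum_k\bar\eta_kt^k=\frac t{2-t}H(t).
\end{equation}
Uniformly for $|t|\le2$ we have $H(t)=n^{t-1}(1/\Gamma(t)+O(1/n))$. Cauchy's formula on $|t|=c$ gives
\[
\eta_{k+j}=\frac{n^{c-1}}{2\pi c^{k+j}}\int_{-\pi}^\pi\big(\kappa(ce^{i\vartheta})+O(1/n)\big)\,e^{k(e^{i\vartheta}-1-i\vartheta)-ij\vartheta}\,d\vartheta.
\]
The last factor has modulus $e^{-k(1-\cos\vartheta)}$, whose integral is $O(k^{-1/2})$ and concentrates at $\vartheta=0$. With $j=0$ and the bracket replaced by $1$, the right side equals $p_k(L)\asymp n^{c-1}c^{-k}k^{-1/2}$. This proves the estimates for $\eta$, and the one for $\bar\eta$ is obtained in the same way.

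Let $s_k=2^k[t^k]H(t)/n$. Since $H(2)=n$, this is a probability distribution. It is supported on $[n-1]$, and it is log-concave because $H$ has real roots. By \eqref{etagf},
\[
\bar\eta_k=n2^{-k}\sum_{j<k}s_j,\qquad \eta_k=\lambda_k\Big(\sum_{j<k}s_j-s_k\Big).
\]
By log-concavity, $\sum_{j<k}s_j/s_k$ is non-decreasing on the support. We have already shown that $\eta_{\lfloor\log n\rfloor}>0$, so the remaining claims follow.
\end{proof}

Define $Y_d=\sum_{k\ge d}\eta_k\xi_k/\sqrt{\lambda_k}$, which has mean zero and variance $\beta_{n,d}^2$.

\begin{cor}\label{beta}
If $\limsup d/L<\sqrt2$, then
\[
\beta_{n,d}\sim\frac{n^{-\gamma}}{\Gamma(\sqrt2)\,(4\sqrt2\,\pi L)^{1/4}}.
\]
If $\log n-d\to\infty$, then $Y_d/\beta_{n,d}$ is asymptotically standard normal.
\end{cor}

\begin{proof}
Put $\omega_k=p_k(L)^2/\lambda_k=2n^{-2\gamma}p_k(\sqrt2L)^2$. For $c=k/L\in[1.3,1.5]$, Lemma~\ref{means} gives
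\begin{equation}\label{omega}
\eta_k^2/\lambda_k\sim\kappa(c)^2\omega_k,\qquad \eta_{k+j}^2/\lambda_{k+j}\le C(2/c^2)^j\omega_k.
\end{equation}
Apply the second estimate with $k=\lfloor1.4L\rfloor$, $j\le0$, and with $k=\lceil1.43L\rceil$, $j\ge0$. It shows that indices outside $[1.4L,1.43L]$ contribute $o(n^{-2\gamma}/L)$ to $\beta_{n,0}^2$. As $x\to\infty$, we have $\sum_kp_k(x)^2\sim(4\pi x)^{-1/2}$, and this sum concentrates on $k\sim x$. Since $2\kappa(\sqrt2)^2=\Gamma(\sqrt2)^{-2}$, the first claim follows.

For the second, let $d'=\max\{d,\lceil1.43L\rceil\}$. By \eqref{omega}, the indices $k>d'+m$ carry a fraction $O(0.98^m)$ of the variance of $Y_d$. For fixed $m$ we have $\lambda_{d'+m}\to\infty$, because $1.43L<\log n-L/100$. So the part of $Y_d$ with $k\le d'+m$ is a linear combination of independent normalised Poisson variables whose means tend to infinity uniformly. By Lyapunov's theorem it is asymptotically normal. Now let $m\to\infty$.
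\end{proof}

\section{Degree distribution: Contour integrals and Fourier decay}\label{core}

For finitely supported $g$, define $R(g)$ by
\[
G_n(w)=\exp\big(\lambda\cdot w-\tfrac12g\cdot Ag\big)R(g).
\]

\begin{prop}\label{polydisc}
There are absolute constants $\eps\in(0,1)$ and $C$ such that, for large $n$, we have $|R(g)|\le C$ whenever $|g|_\infty\le\eps n^\gamma$.
\end{prop}

\begin{proof}
Let $a=\sqrt2-1=\frac12-\gamma$. The argument uses that $2a<1<3a$. Put $W(y)=\sum_kw_kp_k(y)$, so that $\phi=e^y(1+W)$ in Lemma~\ref{lagrange}, and write $x=\Re y$. Since $|w_k|\le\sqrt2\,\eps n^{-a}2^{k/2}$,
\begin{equation}\label{W}
|W(y)|\le\sqrt2\,\eps n^{-a}e^{\sqrt2|y|-x}\le C\eps e^{a(x-L)}\qquad(x\ge-1,\ |\Im y|\le\pi).
\end{equation}
For small $\eps$ we therefore have $|W|\le\frac12$ on the rectangle $\mathcal R=\{-1\le x\le L,\ |\Im y|\le\pi\}$, and $S$ is analytic there. Let
\[
\mu=\int_0^\infty e^{-s}W\,ds,\qquad \nu=\int_0^\infty e^{-s}W^2\,ds,\qquad \rho=1-\mu+\nu.
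\]
By \eqref{W}, $\mu=O(n^{-a})$ and $\nu=O(n^{-2a})$. Also $n\mu=\lambda\cdot w$, and \eqref{gram} gives $2n\nu-n\mu^2=g\cdot Ag$. Hence
\[
-n\ln\rho=\lambda\cdot w-\tfrac12g\cdot Ag+O(n^{1-3a}),
\]
and it suffices to bound $\rho^nG_n(w)$.

Expanding $1/(1+W)$, we find for $y\in\mathcal R$ that
\[
S(y)=\rho-e^{-y}+\int_y^\infty e^{-s}(W-W^2)\,ds-\int_0^y\frac{e^{-s}W^3}{1+W}\,ds.
\]
Take the first integral along a horizontal ray. By \eqref{W} and $2a<1$, its modulus is at most $C\eps e^{-x}$. Take the second along the path $0\to x\to y$. Since $3a>1$, its modulus is at most $C\eps n^{-3a}e^{(3a-1)x}\le C\eps e^{-x}$. So if $\eps$ is small enough, then
\[
\big|S(y)/\rho-(1-e^{-y})\big|\le e^{-x}/20\qquad(y\in\mathcal R).
\]
On $\partial\mathcal R$ we have $|e^y-1|>\frac12$. By Rouch\'e's theorem, the only zero of $S$ in $\mathcal R$ is $0$. Lemma~\ref{lagrange} now gives
\[
\rho^nG_n(w)=\frac1{2\pi i}\oint_{\partial\mathcal R}(S(y)/\rho)^{-n}\,dy.
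\]
On the left side of $\mathcal R$ we have $|S/\rho|\ge\frac32$, and on the right side $|S/\rho|\ge1-2/n$. On the horizontal sides $e^{-y}=-e^{-x}$, so $|S/\rho|^{-n}\le(1+e^{-x}/2)^{-n}\le2e^x/n$. Each of the four sides therefore contributes $O(1)$.
\end{proof}

From now on, $\sigma=\eps n^\gamma$.

\begin{lem}\label{decay}
Let $w$ be finitely supported, with $w_0=w_1=0$ and $|1+w_k|=1$ for all $k$. If $|g|_\infty\ge\sigma/2$, then $|G_n(w)|\le Cn\exp(-n^\gamma)$.
\end{lem}

\begin{proof}
Write $u_k=1+w_k$. We have $w_k=\sum_{j\le k-2}(u_{j+2}-u_{j+1})$ and $\sum_{j\le k-2}\sqrt{\lambda_k/\lambda_j}<2$. So there is a $j$ with
\[
\lambda_j|u_{j+2}-u_{j+1}|^2\ge\sigma^2/16.
\]
Fix such a $j$, and put $h=|u_{j+2}-u_{j+1}|^2/64$.

Let $m=\lceil n/2\rceil$, and let $T_m$ be the subtree of $T_n$ on $[m]$. Deleting the edges of $T_m$ leaves a forest with roots $1,\dots,m$, which is independent of $T_m$. Relabel each of its trees in increasing order. By counting labellings, the probability of obtaining given increasing trees $t_1,\dots,t_m$ of total size $n$ is
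\[
\binom{n-1}{m-1}^{-1}\prod_{v\le m}\frac1{(|t_v|-1)!}.
\]
This is the law of $m$ independent trees, each equal to $t$ with probability $2^{-|t|}/(|t|-1)!$, conditioned to have total size $n$. The conditioning event has probability $\binom{n-1}{m-1}2^{-n}\ge1/(2n)$. Writing its indicator as a Fourier integral, we get
\[
\bigg|\E\Big[\prod_ku_k^{Z_k}\,\Big|\,T_m\Big]\bigg|\le2n\sup_\vartheta\prod_{v\le m}\big|\varphi_{\deg_{T_m}(v)}(\vartheta)\big|.
\]
Here $\varphi_r(\vartheta)$ is the expectation, over one unconditioned tree $t$, of $e^{i\vartheta|t|}$ times the product of the weights $u_{\deg}$ of its vertices, the degree of the root being increased by $r$.

Clearly $|\varphi_r|\le1$. The two trees of size three each have probability $1/16$, and for $r=j$ their weights are $u_{j+2}$ and $u_{j+1}$. Since $|u+u'|\le2-|u-u'|^2/4$ on the unit circle,
\[
|\varphi_j|\le\tfrac78+\tfrac1{16}|u_{j+2}+u_{j+1}|\le1-h.
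\]
Thus $|G_n(w)|\le2n\,\E(1-h)^{Z_j^{(m)}}$.

Let $\lambda'=mq_j\ge\lambda_j/2$ and $h'=n^\gamma/\lambda'$. For large $n$ we have $h'\le h\le1$, and so $\sqrt{\lambda'}\,h'\le n^{\gamma/2}\le\eps m^\gamma$. We may therefore apply Proposition~\ref{polydisc} to $T_m$, with the single non-zero coordinate $w_j=-h'$. As $A_{jj}\ge0$, this gives
\[
\E(1-h)^{Z_j^{(m)}}\le\E(1-h')^{Z_j^{(m)}}\le Ce^{-\lambda'h'}=C\exp(-n^\gamma).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{density}}\label{proofdensity}

\begin{proof}[Proof of Proposition~\ref{density}]
Let $\theta_i\in[0,\theta]$ be the eigenvalues of $A_I$; their sum is at most $3$. Fix $p>2$ with $p\theta<2$, and define $s$ by $1/p+1/s=1/2$. The Gaussian measure is invariant under real rotations, so diagonalising $A_I$ gives
\[
\|\Psi\|_p^p=\prod_i(1-p^2\theta_i^2/4)^{-1/2}\le C.
\]
By H\"older's inequality, every polynomial $F$ satisfies
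\begin{equation}\label{holder}
\|\Psi F\|_2\le C\|F\|_s.
\end{equation}
In particular, $f_*$ exists.

On $\C^I$, expand the entire function $R=\widehat f/\Psi$ into homogeneous polynomials $R_r$. Then $R_0=1$ and $R_1=\ell$. Cauchy's estimate for $\zeta\mapsto R(\zeta g)$, together with Proposition~\ref{polydisc}, yields
\begin{equation}\label{cauchy}
|R_r(g)|\le C(|g|_\infty/\sigma)^r\qquad(g\in\C^I).
\end{equation}
The Gaussian expectation of $|g|_\infty^{rs}$ is at most $K\,\Gamma(1+rs/2)$. Hence $\|R_r\|_s\le CK(\sqrt{rs}/\sigma)^r$ for $r\ge1$.

Let $M=\lceil L^3\rceil$, and let $f_M$ have transform $\Psi\sum_{r\le M}R_r$. By \eqref{parseval} and \eqref{holder},
\begin{equation}\label{fM}
(\E|f_M-f_*|^2)^{1/2}\le CK\sum_{r=2}^M(\sqrt{Ms}/\sigma)^r=O(L^4n^{-2\gamma}).
\end{equation}
In particular, $\E|f_M|^2=O(1)$.

It remains to compare $f$ with $f_M$. Consider the signed measure with density $f-f_M$ with respect to the law of $(P_k)_{k\in I}$. Its Fourier transform is the restriction to the torus $|1+w_k|=1$ of
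\begin{equation}\label{ft}
G_n(w)-e^{\lambda\cdot w}\Psi(g)\sum_{r\le M}R_r(g).
\end{equation}
On the torus, $\Re w_k=-|w_k|^2/2$. So $|e^{\lambda\cdot w}\Psi(g)|\le e^{-(1-\theta)|g|^2/2}$ there, and also $|g|_\infty\le2\sqrt n$.

If $|g|_\infty\le\sigma/2$, then \eqref{ft} is $O(2^{-M})$ by \eqref{cauchy}. If $|g|_\infty>\sigma/2$, then by Lemma~\ref{decay} and \eqref{cauchy} its modulus is at most
\[
Cn\exp(-n^\gamma)+C(M+1)(2\sqrt n)^Me^{-(1-\theta)\sigma^2/8}=O(2^{-M}).
\]
By Fourier inversion, every atom of the signed measure is $O(2^{-M})$. The box $\{0,\dots,n\}^I$ has only $e^{O(L^2)}$ points, so it contributes $O(1/n)$ to $\E|f-f_M|$.

Outside the box, $f=0$. The sum $\sum_{k\in I}P_k$ is Poisson with mean at most $n/4$, so the complement of the box has probability $O(1/n)$. By Cauchy--Schwarz it contributes $O(n^{-1/2})$. Together with \eqref{fM}, this proves the proposition.
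\end{proof}

For $d\to\infty$ we can expand $\Psi$. Define, as a series converging in mean square,
\[
Q_d=\frac12\sum_{j,k\ge d}A_{jk}\big(\xi_j\xi_k-\mathbf 1_{j=k}P_k/\lambda_k\big),\qquad\text{so that}\qquad \E Q_d^2=\frac12\sum_{j,k\ge d}A_{jk}^2\le\alpha_d^2.
\]

\begin{cor}\label{expansion}
If $d\to\infty$ and $d\le2L$, then
\[
D_{n,d}=\tfrac12\E|Y_d+Q_d|+O(\Upsilon),\qquad \widetilde D_{n,d}=\tfrac12\E|Q_d|+O(\Upsilon),
\]
where $\Upsilon=\alpha_d^2+\alpha_d\beta_{n,d}+n^{-0.171}$.
\end{cor}

\begin{proof}
We have $|\eta_k|\le\lambda_k$ and $|A_{jk}|\le2(8/9)^{(j+k)/2}$. So discarding all indices above $K$ changes both distances by $O(1/n)$, and changes $Y_d$ and $Q_d$ by $O(1/n)$ in root mean square. After this truncation, $Y_d$ has transform $-\ell$ and $Q_d$ has transform $\frac12g\cdot A_Ig$.

In an eigenbasis of $A_I$ we have $|\frac12g\cdot A_Ig|\le V:=\frac12\sum\theta_i|g_i|^2$. By convexity, the Gaussian expectation of $e^{V/\alpha_d}$ is at most $2$. Since $|\Psi-1|\le Ve^V$ and $|\Psi-1+\frac12g\cdot A_Ig|\le V^2e^V$, it follows that
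\begin{equation}\label{taylor}
\|\Psi-1+\tfrac12g\cdot A_Ig\|_2=O(\alpha_d^2),\qquad \|(\Psi-1)\ell\|_2\le\|\Psi-1\|_4\|\ell\|_4=O(\alpha_d\beta_{n,d}).
\end{equation}
Proposition~\ref{density} and \eqref{parseval} now give $\E|f-1+Y_d+Q_d|=O(\Upsilon)$, which is the first claim.

The Poisson law with exact means has a density $\tilde f$ with transform $e^\ell$. By Corollary~\ref{beta}, $\|e^\ell-1-\ell\|_2=O(\beta_{n,0}^2)=O(n^{-2\gamma})$. Hence $\E|f-\tilde f+Q_d|=O(\Upsilon)$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{rates}]
In cases (a) and (b) we have $\alpha_d\ge n^{-0.17}$, because $\log(9/8)<0.17$. So $\Upsilon=o(\alpha_d)$ in Corollary~\ref{expansion}.

(a) By Lemma~\ref{matrix}, $Q_d/\alpha_d$ is approximated in mean square by
\[
\frac12\Big(\sum_{i<m}v_i\xi_{d+i}\Big)^2-\frac12\sum_{i<m}v_i^2\frac{P_{d+i}}{\lambda_{d+i}},
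\]
with an error that vanishes as $n\to\infty$ and then $m\to\infty$. Since $\lambda_{d+m}\to\infty$, it follows that $Q_d/\alpha_d$ converges in law to $\frac12(N'^2-1)$. Second moments are bounded, so first absolute moments converge. As $\E|N'^2-1|=4/\sqrt{2\pi e}$, this proves the claim for $\widetilde D_{n,d}$.

For $D_{n,d}$, we may pass to a subsequence and assume that either $d\le L$ or $d>L$ throughout. If $d\le L$, then $\beta_{n,d+m}\sim\beta_{n,d}$ by Corollary~\ref{beta}. So $Y_d$ may be replaced by $Y_{d+m}$, which is independent of the displayed sum. Thus $(Y_d/\beta_{n,d},Q_d/\alpha_d)$ converges in law to $(N,\frac12(N'^2-1))$, and the claim follows by uniform integrability.

If $d>L$, then $\alpha_d=O(n^{-0.11})$. On the other hand, the term $k=\lfloor\log n\rfloor$ alone gives $\beta_{n,d}\ge n^{-\delta-o(1)}$. So $\alpha_d=o(\beta_{n,d})$, and the asymptotic normality of $Y_d/\beta_{n,d}$ suffices.

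(b) Lemma~\ref{means} gives $\eta_d\asymp n^{-\delta}L^{-1/2}$, so $\alpha_d=o(\eta_d)$. It also gives $\eta_{d+j}/\eta_d\to(\ln2)^j$ for fixed $j$, and $|\eta_{d+j}/\eta_d|\le C\,1.44^{-j}$ for all $j\ge0$. The variance of $P_{d+j}/\lambda_{d+j}$ is $O(2^j)$, and $2<1.44^2$. Hence $Y_d/\eta_d$ differs from the series in the statement by $o(1)$ in mean square.

That series has bounded variance. By Jensen's inequality, its first absolute moment is at least $\E|P_d/\lambda_d-1|\ge e^{-\lambda_d}$, and $\lambda_d\asymp1$. This proves the claim for $D_{n,d}$. Similarly, conditioning $Q_d$ on $P_d$ and looking at the event $P_d=0$ gives
\[
\tfrac12A_{dd}\lambda_de^{-\lambda_d}\le\E|Q_d|\le\alpha_d.
\]
Thus $\widetilde D_{n,d}\asymp\alpha_d\asymp n^{-\log(9/8)}L^{-1/2}$.

(c) Put $\Lambda=n2^{-d}$, which tends to $0$, and recall that $\eta_k\ge0$ for $k\ge d$. Suppose first that $d\le1.6L$. Then $\bar\eta_d\ge n^{-0.153}$ by Lemma~\ref{means}, while $\alpha_d+\Upsilon=O(n^{-0.169})$. The centred variable $Y_d=\sum_{k\ge d}\eta_kP_k/\lambda_k-\bar\eta_d$ is at least $-\bar\eta_d$, with equality with probability at least $e^{-\Lambda}$. So $\frac12\E|Y_d|\sim\bar\eta_d$, and Corollary~\ref{expansion} gives the claim.

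Now suppose that $d>1.6L$. For distinct vertices $u,v$, the events $\{\deg(u)\ge d\}$ and $\{\deg(v)\ge d\}$ are negatively correlated \cite{DL}. Hence $\E[Z_{\ge d}(Z_{\ge d}-1)]\le(\E Z_{\ge d})^2\le\Lambda^2$. So, up to $O(\Lambda^2)$ in total variation, the law of $(Z_k)_{k\ge d}$ puts mass $\E Z_k$ on the $k$th unit vector, for each $k\ge d$, and mass $1-\E Z_{\ge d}$ on zero. The same holds for $(P_k)_{k\ge d}$ with its own means. Therefore $D_{n,d}=\bar\eta_d+O(\Lambda^2)$.

By Lemma~\ref{means}, $\Lambda^2/\bar\eta_d$ is non-increasing in $d$. At $d=\lfloor1.6L\rfloor$ it is $O(n^{-0.218+0.153})=o(1)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first truncate. Define $\Phi_I$ as $\Phi_d$, with $A_I$ in place of $A_d$. The trace norm of $A_d-A_I$ is at most the sum of the moduli of the omitted entries, which is $O(1/n)$. By the resolvent identity, the same bound holds for $(\Id-A_d)^{-1}-(\Id-A_I)^{-1}$, and the determinants also differ by $O(1/n)$.

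For a symmetric operator $T$, the trace norm of $T$ bounds $\E|\xi\cdot T\xi|$. Hence $\E|\Phi_d(\xi)-\Phi_I(\xi)|=O(1/n)$. Degrees above $K$ occur with probability $O(1/n)$ under both laws. So the sum in the theorem equals $\E|f-\Phi_I(\xi)|+O(1/n)$.

Next we show that the transform of $\Phi_I(\xi)$ is close to $\Psi$. Let $X$ be an independent centred real Gaussian vector with covariance $B=A_I(\Id-A_I)^{-1}$. Gaussian integration gives
\[
\Phi_I(\xi)=\det(\Id-A_I)^{-1/2}\,\E_Xe^{iX\cdot\xi},\qquad \Psi(g)=\det(\Id-A_I)^{-1/2}\,\E_Xe^{-|X|^2/2+iX\cdot g}.
\]
For fixed $X$, the function with transform $e^{-|X|^2/2+iX\cdot g}$ is $e^{-|X|^2/2}\cE_{iX}$. Both it and $e^{iX\cdot\xi}$ have mean square one. Their inner product is $e^\Sigma$, where
\[
\Sigma=\sum_{k\in I}\lambda_k\,\psi\big(X_k/\sqrt{\lambda_k}\big),\qquad \psi(x)=e^{ix}(1-ix)-1-x^2/2.
\]
Since $\psi'(x)=x(e^{ix}-1)$, we have $\Re\psi\le0$ and $|\psi(x)|\le\min\{|x|^3,x^2\}$. The squared distance between the two functions is thus $2-2\Re e^\Sigma\le2|\Sigma|$.

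The variance of $X_k$ is at most $A_{kk}/(1-\theta)\le C(8/9)^k$. Therefore
\[
\E_X|\Sigma|\le C\sum_k\min\big\{(8/9)^{3k/2}\lambda_k^{-1/2},\,(8/9)^k\big\}=O(n^{-1/5}).
\]
To see the last bound, split the sum at $k=L/\ln(16/9)$ and note that $\ln(9/8)/\ln(16/9)>1/5$. By Minkowski's inequality, the transform of $\Phi_I(\xi)$ is within $O(n^{-1/10})$ of $\Psi$ in the norm $\|\cdot\|_2$.

Let $\chi$ have transform $\Psi\ell$. Proposition~\ref{density} now gives
\[
\E|f-\Phi_I(\xi)|=\E|\chi|+O(n^{-1/10}).
\]
By \eqref{holder}, $\E|\chi|\le C\beta_{n,d}$. For a lower bound, condition $\chi$ on $(P_k)_{k\ge d'}$, where $d'=\lceil L\rceil$. By \eqref{taylor}, applied with $d'$ in place of $d$, the result is $-Y_{d'}+o(\beta_{n,d'})$ in root mean square. Jensen's inequality and Corollary~\ref{beta} then give $\E|\chi|\ge(\sqrt{2/\pi}+o(1))\beta_{n,d'}$. Both $\beta_{n,d}$ and $\beta_{n,d'}$ have order $n^{-\gamma}L^{-1/4}$, and $\gamma<1/10$. This proves the first assertion.

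It follows that $D_{n,d}=\frac12\E|\Phi_d(\xi)-1|+o(1)$. Apply the truncation argument above at a large fixed level, followed by the central limit theorem for finitely many $\xi_k$. Since $\Phi_d$ is bounded, this shows that $D_{n,d}\to\frac12\E|\Phi_d(\mathbf N)-1|$. The limit lies in $(0,1)$ because $\Phi_d(\mathbf N)$ is positive, non-constant and of mean one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
The distance $D_{n,d}$ is non-increasing in $d$. If $d\to\infty$, we may thus assume that $d\le L$, and Theorem~\ref{rates}(a) gives $D_{n,d}=O(\alpha_d+\beta_{n,0})\to0$. If $d$ is bounded along a subsequence, then $D_{n,d}$ is bounded away from zero along it, by Theorem~\ref{main}.
\end{proof}

For Theorem~\ref{max} we bend the contour of Proposition~\ref{polydisc} to follow the growth of $\phi_d$. For $x\ge0$, let
\[
b(x)=\frac{\phi_d(x)}{\phi_{d-1}(x)},\qquad \tau(x)=\int_x^\infty\frac{ds}{\phi_d(s)}.
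\]

\begin{lem}\label{scale}
As $d\to\infty$, the following hold uniformly for $x\ge0$ and $|\zeta|\le5$. We have $0\le b'(x)\le1/d$ and $b(x)\sim\max\{1,x/d\}$. The polynomial $\phi_d$ does not vanish at $x+b(x)\zeta$, and the analytic continuation of $\tau$ satisfies
\[
\tau(x)=\frac{1+O(1/d)}{\phi_{d-1}(x)},\qquad \tau(x+b(x)\zeta)=\tau(x)e^{-\zeta}(1+O(1/d)).
\]
\end{lem}

\begin{proof}
The sequence $\phi_k(x)$ is log-concave in $k$, since it consists of the partial sums of a log-concave sequence. The sequence $k!\,\phi_k(x)=\int_0^\infty(x+t)^ke^{-t}dt$ is log-convex. As $\phi_d^{(j)}=\phi_{d-j}$, these two facts give
\[
1\ge\frac{b^j\phi_d^{(j)}}{\phi_d}\ge\frac{d(d-1)\cdots(d-j+1)}{d^j}\ge1-\frac{j(j-1)}{2d}\qquad(j\ge0).
\]
The case $j=2$ shows that $b'=1-b^2\phi_d''/\phi_d\in[0,1/d]$. Taylor's formula gives
\[
\phi_d(x+b\zeta)=\phi_d(x)e^\zeta(1+O(1/d)).
\]
Integrating $(b/\phi_d)'=(b'-1)/\phi_d$ over $[x,\infty)$ gives the estimate for $\tau(x)$. Integrating $1/\phi_d$ from $x$ to $x+b\zeta$ then gives the estimate for $\tau(x+b\zeta)$.

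Finally, comparing terms shows that $b(x)\ge\max\{1,x/d\}$. Also $b(d)=1+p_d(d)/\sum_{k<d}p_k(d)=1+o(1)$. Together with $0\le b'\le1/d$, this gives $b(x)\sim\max\{1,x/d\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
Write $\rho=\rho_d$ and $t(x)=\tau(x)/\rho$, and set $b(x)=1$ for $x<0$. Define $x_*$ by $t(x_*)=1/n$, and put $b_*=b(x_*)$. Let
\[
\Omega=\{x+ivb(x):\ -1\le x\le x_*,\ |v|\le\pi\}.
\]
We apply Lemma~\ref{scale}, with base point $0$ when $x<0$. It shows that $\phi_d$ has no zero in $\Omega$, and that on $\Omega$ we have
\begin{equation}\label{tau}
\tau(x+ivb(x))/\rho=t(x)e^{-iv}(1+O(1/d)),\qquad -t'(x)=(1+O(1/d))\,t(x)/b(x).
\end{equation}

Take $1+w_k=\mathbf 1_{k\le d}$ in Lemma~\ref{lagrange}, so that $S/\rho=1-\tau/\rho$. The part of $\Omega$ with $x\le1$ lies in the rectangle $[-1,1]\times[-4,4]$. On that rectangle $S/\rho=1-e^{-y}+O(1/d)$, so $0$ is the only zero of $S$ there, by Rouch\'e's theorem. For $x\ge1$, \eqref{tau} gives $|\tau/\rho|<1$. Hence
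\[
\rho^n\,\p(\Delta_n\le d)=\frac1{2\pi i}\oint_{\partial\Omega}(1-\tau(y)/\rho)^{-n}\,dy.
\]
The left side of $\Omega$ contributes $O((2/3)^n)$. By \eqref{tau}, the right side contributes
\[
\frac{b_*}{2\pi}\int_{-\pi}^\pi\big(\exp(e^{-iv})+o(1)\big)\,dv=b_*(1+o(1)).
\]
On the upper and lower sides, $dy=(1+O(1/d))\,dx$ and $nt\ge1$. So on both of them the integrand with respect to $x$ is
\[
(1+t)^{-n}+O\big(d^{-1}nt\,(1+t/2)^{-n}\big).
\]
The main terms cancel, since the two sides have opposite orientations. By \eqref{tau} and $b\le b_*$, the error terms integrate to
\[
O(b_*/d)\int_0^\infty n(1+t/2)^{-n}\,dt=O(b_*/d).
\]
Thus $\p(\Delta_n\le d)\sim\rho^{-n}b_*$.

Lemma~\ref{scale} gives $\rho=\tau(0)\to1$, and hence $\phi_{d-1}(x_*)\sim n$. For $x\ge d$, the sum $\phi_{d-1}(x)$ lies between its last term and $d$ times that term, so $\phi_{d-1}(x)^{1/(d-1)}/e\sim x/d$ uniformly. For $x\le d$, the same expression is at most $1+o(1)$ by monotonicity. Therefore
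\[
b_*\sim\max\{1,x_*/d\}\sim\max\{1,n^{1/(d-1)}/e\}.
\]

To expand $\rho$, let $U=\sum_{k>d}p_k$, so that $\phi_d=e^y(1-U)$. Then
\[
\rho=1+2^{-d-1}+\sum_{j,k>d}\binom{j+k}j3^{-j-k-1}+\int_0^\infty\frac{e^{-y}U^3}{1-U}\,dy.
\]
As in Lemma~\ref{matrix}, the double sum is asymptotic to $\frac4{3\sqrt{\pi d}}(4/9)^d$. For $y\le d$ we have $1-U\ge\frac12$, and $U\le(3/4)^de^{y/3}$ by Chernoff's bound. So this range contributes $O(d(27/64)^d)$ to the integral. The range $y\ge d$ contributes at most $\tau(d)=O(e^{-d})$. Both $27/64$ and $1/e$ are smaller than $4/9$, and $\ln\rho=\rho-1+O(4^{-d})$. This proves the expansion.

For the last assertion, note that the maximum in the theorem equals $1$ if $d\ge L+1$. If $d<L+1$, then the maximum is at most $n$, while $n(4/9)^d/\sqrt d\ge n^{0.18}$. In that case the ratio of $\p(\Delta_n\le d)$ to $\exp(-n2^{-d-1})$ tends to zero.
\end{proof}

\end{document}
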